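# Source inversion and its interferometric signature at high multiplicity: an analytic solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate analytically the shape of the pion source and the azimuthal oscillation of its HBT radii at zero pair momentum. The calculation covers arbitrary small elliptic deformations of Gubser flow, at every multiplicity. For the lowest mode we prove that both quantities change sign. At high multiplicity, however, they become independent. The source eccentricity tends to a constant, known in closed form. The HBT eccentricity decays like $(dN/dY)^{-4/15}$, up to a logarithm, and measures only the shear of the flow at the fireball center. Explicit initial conditions make the sideward radius miss an in-plane extended source, or report one that is not there. A moment of the longitudinal radius gives the correct eccentricity in this limit.

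---

The fireball formed in a non-central heavy-ion collision starts out elongated perpendicular to the reaction plane and expands fastest within that plane. Heinz and Kolb [1] found in hydrodynamic simulations that at sufficiently high energy it decouples as an in-plane extended source. They proposed the sign of the azimuthal oscillation of the sideward HBT radius $R_s$ at small pair momentum $K_\perp$ as an unambiguous signature of this inversion. Writing $R_s^2=R_{s,0}^2+2R_{s,2}^2\cos2\Phi$, Retière and Lisa [2] turned the signature into an estimate of the freeze-out eccentricity,

$$\varepsilon_{\rm HBT}=2R_{s,2}^2/R_{s,0}^2\qquad(K_\perp\to0),\tag{1}$$

which is accurate to 20–30% for blast-wave sources. The measured values are positive at RHIC [3] and at the LHC [4]. Some simulations place the sign change below LHC energies [5], while others do not [6].

Anisotropic flow is known to contribute to the oscillations [7] and to dominate their third harmonic [8]. For the second harmonic at small $K_\perp$, geometry is taken to prevail [2,5,8]. This view rests on simulations and parametrized sources. Here we test it in a solution of relativistic hydrodynamics, using Gubser flow [9] and its linear perturbations [10]. These have been used to calculate flow harmonics in an early-time approximation [11]. Femtoscopic sources for the undeformed flow were studied in [12], which leaves the deformed case open. Inversion is a late-time effect, so we keep the full time dependence.

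We first reduce the source deformation and the HBT oscillation to one-dimensional integrals, valid at any multiplicity. Their limits prove the inversion found numerically in [1]. They also show that its proposed signature is neither necessary nor sufficient. We then construct an observable that does follow the geometry at high multiplicity.

Our setting is that of the high-energy calculation in [1]. The fluid is ideal and boost invariant, with $P=e/3$. Direct pions of mass $m$ are emitted from the isotherm $T=T_{\rm f}$ according to the Cooper-Frye formula [13], and the HBT radii are variances of the emission function. The $x$ axis lies in the reaction plane. We write $\langle\cdots\rangle$ for averages over the total, momentum-integrated source, and $\langle\cdots\rangle_0$ for averages over pions with $K_\perp=Y=0$. The quantities to be compared are

$$\varepsilon_{\rm tot}=\frac{\langle y^2-x^2\rangle}{\langle r^2\rangle},\qquad
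\varepsilon_{\rm HBT}=\frac{\langle y^2-x^2\rangle_0}{\langle r^2\rangle_0},\tag{2}$$

with $4R_{s,2}^2=\langle y^2-x^2\rangle_0$. Negative values mean in-plane. At $K_\perp=0$ the oscillations of $R_o^2$ and $R_{os}^2$ are fixed by that of $R_s^2$.

We use the transverse size of the Gubser profile as the unit of length. In terms of the de Sitter coordinates $(\rho,\theta)$ of [10], let $\xi=\tanh\rho$, $c=\cos\theta$, $w=c-\xi$ and $h=(1-\xi^2)^{1/6}$. The undeformed flow is

$$\tau=\frac{h^3}{w},\quad r=\frac{\sin\theta}{w},\quad T=\hat T\,\frac{h^2}{\tau},\quad
\gamma\equiv u^\tau=\frac{h^6}{w}-\xi,\quad u^r=h^3r .\tag{3}$$

Fluid elements move at fixed $c$. They start at $\xi=-1$, where $\tau=0$ and $c=(1-r^2)/(1+r^2)$. The volume per unit space-time rapidity is $d\Omega=\tau\,d\tau\,d^2r=d\xi\,dc\,d\phi/w^4$. Let $\Lambda=\ln(T/T_{\rm f})$, and let $\hat e$ be the outward radial unit vector in the fluid rest frame. Differentiating (3) gives

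$$\begin{gathered}
\tau\,u\!\cdot\!\partial\Lambda=-(\gamma+\tfrac23\xi),\qquad
\tau\,\hat e\!\cdot\!\partial\Lambda=-u^r,\qquad
\tau\,u\!\cdot\!\partial\ln r=\gamma+\xi,\\
\tau\partial_\tau\Lambda=-(1+\tfrac23\gamma\xi),\qquad
\tau\partial_\tau\gamma=-\xi(\gamma^2-1).
\end{gathered}\tag{4}$$

The freeze-out surface depends on the single parameter $\lambda=T_{\rm f}/\hat T$. On it,

$$c=\xi+\lambda h,\quad \tau=\frac{h^2}{\lambda},\quad \gamma=\frac{h^5}{\lambda}-\xi,\quad
r^2=\frac{1-c^2}{\lambda^2h^2}=\frac{\gamma^2-1}{h^6},\tag{5}$$

and $d\Omega\,\delta(\Lambda)/\tau$ reduces to $d\xi\,d\phi/(\lambda^2h^5)$. The variable $\xi$ runs from $-1$ up to the first point $\xi_{\rm f}$ with $c=1$, where the center freezes out.

The flux of $u^\mu$ through the surface is $dc\,d\phi/\lambda^3$, so $dN/dY\propto\lambda^{-3}$. The RHIC parameters of [9] correspond to $\lambda\approx1$, and the in-plane source of [1] to a value about four times smaller.

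The power-law tail of the profile makes $\langle r^2\rangle$ and $\langle r^2\rangle_0$ logarithmically divergent at $\tau\to0$. In these two moments we start the surface at a fixed small time $\tau_0$. All other integrals converge and are taken from $\tau=0$.

We now deform the initial temperature, without adding initial flow:

$$\frac{\delta T}{T}\Big|_{\tau\to0}=-\epsilon\,f(c)\,(1-c^2)\cos2\phi .\tag{6}$$

Here $f$ is any polynomial, and we work to first order in $\epsilon>0$. If $f>0$, every initial isotherm is elongated out of plane. The initial entropy distribution has

$$\langle y^2-x^2\rangle_{\rm in}=\tfrac34\epsilon A,\qquad A=\int_{-1}^1(1-c)^2f\,dc .\tag{7}$$

Expand $f=\sum_{n\ge2}f_np_n$, where $p_n$ is the second derivative of the Legendre polynomial $P_n$, normalized to $p_n(1)=1$. Thus $p_2=1$, $p_3=c$ and $p_4=(7c^2-1)/6$. With $Z_n=(1-c^2)p_n$, the function $Z_n\cos2\phi$ is a spherical harmonic with eigenvalue $L=n(n+1)$.

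Consider a mode with $\delta T/T=\delta_n(\xi)Z_n\cos2\phi$ and rest-frame velocity $h^3\chi_n(\xi)\nabla(Z_n\cos2\phi)$, where $\nabla$ acts on the unit sphere. The linearized entropy and Euler equations [10] read

$$3\delta_n'=L\chi_n,\qquad (1-\xi^2)\chi_n'-\tfrac23\xi\chi_n=-\delta_n .\tag{8}$$

One solution carries a velocity $\propto\tau^{1/3}$ and describes initial flow. The other, which we need, is

$$\delta_n={}_2F_1\!\left(-\nu,\nu-\tfrac13;\tfrac13;\tfrac{1+\xi}{2}\right),\qquad \nu=\frac{1+\sqrt{1+12L}}{6}.\tag{9}$$

The radial velocity perturbation changes $\gamma$ by $u^r$ times itself. At a fixed space-time point we therefore have

$$\begin{gathered}
\delta\Lambda=-\epsilon(1-c^2)D\cos2\phi,\qquad
\delta\gamma=-\epsilon(1-c^2)(\gamma+\xi)V\cos2\phi,\\
D=\sum_nf_n\,\delta_n(\xi)\,p_n(c),\qquad V=-\sum_nf_n\,\chi_n(\xi)\,Z_n'(c).
\end{gathered}\tag{10}$$

The function $\delta_n$ is bounded, but $\chi_n$ is singular at late times. The standard $z\to1$ limit of ${}_2F_1$ [14] gives

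$$\chi_n=2^{-1/3}B_n\,h^{-2}+O(1)\quad(\xi\to1),\qquad
B_n=-\frac{\Gamma(\frac13)^2\,\Gamma(\nu)\sin\pi\nu}{\pi\,\Gamma(\nu+\frac23)} .\tag{11}$$

Since $Z_n'(1)=-2$, near $\xi=c=1$ we have $V\simeq2^{2/3}Bh^{-2}$, with $B=\sum_nf_nB_n$.

Both quadrupole moments in (2) are fluxes of a current $j^\mu$ through the isotherm, $Q=-\int d\Omega\,\delta(\Lambda)\,j\cdot\partial\Lambda$. Write $\delta(\Lambda)\partial\Lambda=\partial\Theta(\Lambda)$, vary, and integrate by parts. This gives

$$\delta Q=\int d\Omega\;\delta(\Lambda)\left[\delta\Lambda\;\nabla_\mu j^\mu-\delta j\cdot\partial\Lambda\right],\tag{12}$$

which includes the displacement of the surface. The boundary term at $\tau\to0$ is proportional to $\tau r^2\propto h$ and vanishes.

For the total source, $j^\mu=Fu^\mu$ with $F=y^2-x^2$, up to the constant pion density at $T_{\rm f}$. Entropy conservation gives $\nabla_\mu u^\mu=-3u\cdot\partial\Lambda$. By (4), $\tau$ times the bracket in (12) is then $F[(5\gamma+4\xi)\delta\Lambda+\delta\gamma]$. Dividing by the total flux $4\pi/\lambda^3$, we obtain

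$$\begin{gathered}
\langle y^2-x^2\rangle=\frac{\epsilon\,\mathcal G(\lambda)}{4\lambda^2},\\
\mathcal G=\int_{-1}^{\xi_{\rm f}}\!d\xi\,(h^5-2\lambda\xi-\lambda^2h)^2\left[(5-\lambda\xi h^{-5})D+V\right].
\end{gathered}\tag{13}$$

For pions at rest, integrating the Bose distribution over space-time rapidity gives $j=F\,g(\gamma)\,\partial_\tau$. Here

$$g(\gamma)=\sum_{k\ge1}K_1(km\gamma/T_{\rm f})$$

is positive and decreases exponentially. Equations (4) and (12) now give

$$R_{s,2}^2=\frac{\epsilon\,\mathcal H(\lambda)}{8\lambda^2\,\mathcal N(\lambda)},\qquad
\mathcal N=\int_{-1}^{\xi_{\rm f}}\!d\xi\,h^{-5}(1+\tfrac23\gamma\xi)\,g,\tag{14}$$

$$\mathcal H=\int_{-1}^{\xi_{\rm f}}\!d\xi\,\frac{(1-c^2)^2}{h^7}
\Big\{\big[g-\xi(\gamma^2-1)g'\big]D+(1+\tfrac23\gamma\xi)(\gamma+\xi)\,g'\,V\Big\}.\tag{15}$$

Equations (13)–(15) are exact in $\lambda$. As a check, one can apply (12) with $F=x$ to the dipole mode $\delta T/T=-\epsilon\xi\sin\theta\cos\phi$, which is a rigid translation by $3\epsilon/2$. The integrand becomes a total derivative, and $\langle x\rangle=3\epsilon/2$ for every $\lambda$.

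We begin with low multiplicity, $\lambda\to\infty$. The whole surface then approaches $\xi=-1$, with $h\simeq(1+c)/\lambda$, $d\xi\simeq3h^5dh$, $\gamma\to1$ and $D\to f$. The terms with $V$ drop out. We find $\mathcal G\simeq3\lambda^2A$, $\mathcal H\simeq3\lambda g(1)A$ and $\mathcal N\simeq2g(1)/\lambda$, so that

$$\langle y^2-x^2\rangle\to\tfrac34\epsilon A,\qquad 4R_{s,2}^2\to\tfrac34\epsilon A .\tag{16}$$

In this limit interferometry measures the source deformation exactly, and that deformation is the initial one.

At high multiplicity, $\lambda\to0$, the integrand of (13) is bounded by a multiple of the integrable function $h^{-5}$. We may therefore set $\lambda=0$, $c=\xi$ and $\xi_{\rm f}=1$. This gives $\mathcal G\to G=\sum_nf_nG_n$. Let $s=1-\xi^2$. An integration by parts and Legendre's equation $(sZ_n')'=(4/s-L)Z_n$ yield

$$G_n=\int_{-1}^1 d\xi\,s^{2/3}\,\delta_n\,W_n,\qquad W_n=2Z_n+\frac{12p_n-4\xi Z_n'}{L}.\tag{17}$$

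In particular,

$$W_2=\tfrac{10}3+\tfrac23s,\qquad W_3=\xi(\tfrac53+s),\qquad W_4=1-\tfrac1{30}s-\tfrac75s^2 .$$

These integrals can be done in closed form. By (8), the even and odd parts of $\delta_n$ are

$$\delta_n(0)\,{}_2F_1\!\left(-\tfrac\nu2,\tfrac\nu2-\tfrac16;\tfrac12;\xi^2\right),\qquad
\delta_n'(0)\,\xi\;{}_2F_1\!\left(\tfrac{1-\nu}2,\tfrac\nu2+\tfrac13;\tfrac32;\xi^2\right).$$

Gauss's sum at argument $\frac12$ [14] gives $\delta_n(0)$ and $\delta_n'(0)$ from (9). Integrating term by term and using Gauss's sum at argument 1, we find for $k=0,1$

$$\begin{aligned}
M_k(\alpha)&\equiv\int_{-1}^1\xi^ks^\alpha\delta_n\,d\xi\\
&=\frac{\pi\,\Gamma(\frac13)\,\Gamma(\alpha+1)\,\Gamma(\alpha+\frac53)}
{\Gamma(\frac{1-k-\nu}2)\,\Gamma(\frac{\nu-k}2+\frac13)\,\Gamma(\alpha+\frac{3+k+\nu}2)\,\Gamma(\alpha+\frac53+\frac{k-\nu}2)} .
\end{aligned}\tag{18}$$

Because $\nu(\nu-\frac13)=L/3$, the ratios $M_k(\alpha+1)/M_k(\alpha)$ are rational. With each $M_k$ evaluated for the mode in question,

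$$G_2=\tfrac{160}{41}M_0(\tfrac23),\qquad G_3=\tfrac{400}{177}M_1(\tfrac23),\qquad G_4=-\tfrac{118}{183}M_0(\tfrac23).\tag{19}$$

Equation (5) gives $\lambda^2\langle r^2\rangle\to\frac12\int s^{2/3}d\xi$, with the cutoff entering only at order $\lambda^2\ln\lambda$. The eccentricity of the total source thus saturates:

$$\boxed{\;\varepsilon_{\rm tot}\to\frac{\Gamma(\frac{13}6)}{2\sqrt\pi\,\Gamma(\frac53)}\,\epsilon\,G=0.338\,\epsilon\,G\;}\tag{20}$$

Slow pions behave differently. For $|\xi|\le\frac12$, $\gamma$ is of order $1/\lambda$, so this range contributes an exponentially small amount to $\mathcal H$ and $\mathcal N$. On the two remaining branches we integrate over $\gamma$, which is monotonic there for small $\lambda$ because $d\gamma/d\xi=-1-5\xi/(3\lambda h)$. At fixed $\gamma$,

$$\xi\to\pm1,\qquad h^5\simeq\lambda(\gamma\pm1),\qquad |d\xi|\simeq\tfrac35\lambda h\,d\gamma .\tag{21}$$

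The upper sign describes the late central cap of the surface. The lower sign describes early emission from the outer tail.

Insert $(1-c^2)^2=\lambda^4(\gamma^2-1)^2h^{-8}$ in (15). The term with $D$, and the term with $V$ in the tail, are of order $\lambda^5h^{-14}\sim\lambda^{11/5}$. On the cap, $V$ supplies an extra factor $h^{-2}$ and dominates. The limit may be taken under the integrals, since $g$ decays exponentially and the worst endpoint singularity is $(\gamma-1)^{-4/5}$. We obtain

$$\mathcal H\simeq-\tfrac35\,2^{2/3}B\,I_1\,\lambda^{9/5},\qquad \mathcal N\simeq\tfrac35\,I_0\,\lambda^{1/5},$$

where

$$\begin{aligned}
I_1&=\int_1^\infty d\gamma\,\frac{(\gamma-1)^2}{(\gamma+1)^{1/5}}\,(1+\tfrac23\gamma)\,|g'|,\\
I_0&=\int_1^\infty d\gamma\left[\frac{1+\frac23\gamma}{(\gamma+1)^{4/5}}+\frac{1-\frac23\gamma}{(\gamma-1)^{4/5}}\right]g .
\end{aligned}\tag{22}$$

Both integrals are positive for every $m/T_{\rm f}>0$. For $I_0$ this follows from $(2\gamma+3)/(2\gamma-3)>(\gamma+1)/(\gamma-1)$ at $\gamma>\frac32$. Hence

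$$\boxed{\;R_{s,2}^2=-2^{-7/3}\,\frac{I_1}{I_0}\,\epsilon\,\lambda^{-2/5}\left[B+O(\lambda^{2/5})\right]\;}\tag{23}$$

Inserting $r^2=(\gamma^2-1)/h^6$ in the integrand of $\mathcal N$ gives $R_{s,0}^2\simeq g(1)\lambda^{-6/5}\ln(1/\lambda)/(2I_0)$. The logarithm comes from the tail, which ends at $\gamma-1\simeq\lambda^{3/2}\tau_0^{5/2}$. Therefore

$$\varepsilon_{\rm HBT}\simeq-\frac{I_1}{2^{1/3}g(1)}\;\epsilon B\;\frac{\lambda^{4/5}}{\ln(1/\lambda)} .\tag{24}$$

The estimator (1) tends to zero like $(dN/dY)^{-4/15}$, up to the logarithm, while the eccentricity that it is meant to estimate saturates. This is not caused by the tail. Discarding that branch removes the second term of $I_0$ and the logarithm, but changes no sign or power.

The coefficient $B$ has a simple meaning. Define the shear of the flow at the center, at its freeze-out time $\tau_{\rm f}$, by

$$\sigma=\frac{\partial_xu^x-\partial_yu^y}{\partial_xu^x+\partial_yu^y}.$$

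Expanding $\delta\gamma$ in (10) to order $r^2$ gives $\sigma=-\epsilon(1-\xi_{\rm f})V$. For small $\lambda$ we have $h^5\simeq2\lambda$ at the center, so $\tau_{\rm f}^2\sigma\simeq-2^{19/15}\epsilon B\lambda^{-2/5}$. Equation (23) becomes

$$R_{s,2}^2\simeq2^{-18/5}\,\frac{I_1}{I_0}\;\tau_{\rm f}^2\,\sigma .\tag{25}$$

The coefficient depends only on $m/T_{\rm f}$ and not on the initial deformation. At high multiplicity, an "in-plane" oscillation therefore means that the center is expanding faster *out of* the plane.

The reason is that slow pions come from the cap, where $r\sim\lambda^{-3/5}$, while most pions come from $r\sim\lambda^{-1}$. On the cap the isotherm is round up to relative corrections of order $\lambda^{6/5}$, whereas the flow anisotropy is of order $\lambda^{4/5}$. The leading $\cos2\phi$ component of the slow-pion source is $B$ times a fixed profile. Replacing variances by fitted radii thus cannot restore the missing information.

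We can now compare shape and signature. Table I lists the three coefficients, obtained from (7), (11) and (19) with tabulated values of the Gamma function.

**Table I.** The initial deformation has the sign of $A$. At high multiplicity $\varepsilon_{\rm tot}$ has the sign of $G$, and $\varepsilon_{\rm HBT}$ has the sign of $-B$.

| $f$ | $A$ | $G$ | $B$ | total source | HBT signal |
|---|---|---|---|---|---|
| $p_2=1$ | $8/3$ | $-5.007$ | $1.720$ | in-plane | in-plane |
| $p_3$ | $-4/3$ | $0.424$ | $-0.742$ | out-of-plane | out-of-plane |
| $p_4$ | $4/5$ | $0.205$ | $-0.844$ | out-of-plane | out-of-plane |
| $(1+c)^2=\frac87p_2+2p_3+\frac67p_4$ | $16/15$ | $-4.70$ | $-0.242$ | **in-plane** | **out-of-plane** |
| $-c-\frac14=-\frac14p_2-p_3$ | $2/3$ | $0.827$ | $0.312$ | **out-of-plane** | **in-plane** |

For the lowest mode, $f=1$, the signs $G<0<B$ already follow from $1<\nu<2$. The continuous functions $\mathcal G$ and $\mathcal H$ are positive at large $\lambda$ and negative at small $\lambda$, so each changes sign at a finite multiplicity. This proves both sign changes of [1] for this flow. The initial energy density has eccentricity $12\epsilon/11$, and (20) gives $\varepsilon_{\rm tot}\to-1.69\,\epsilon$. The inverted source thus ends up 1.55 times as eccentric as the initial state, although its relative HBT oscillation dies away.

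The choice $f=(1+c)^2$ corresponds to $\delta T/T=-16\epsilon\,r^2(1+r^2)^{-4}\cos2\phi$. This is a smooth deformation of the core, directed out of plane at every radius. The total source inverts almost as strongly as before, with $\varepsilon_{\rm tot}\to-1.59\,\epsilon$. Yet $R_{s,2}^2$ has the out-of-plane sign at all sufficiently high multiplicities, and for every particle mass. The signature is therefore not necessary for inversion.

For $f=-c-\frac14$ the total source is elongated out of plane both initially and at high multiplicity, but $R_{s,2}^2$ becomes negative. The signature is therefore not sufficient either.

More generally, the first three rows of Table I form a matrix with determinant $7.0$. Quadratic profiles $f$ already realize every triple $(A,G,B)$. Even when the initial eccentricity is known, the asymptotic oscillation places no constraint on $\varepsilon_{\rm tot}$.

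The geometry can nevertheless be recovered, from the radius that appeared least informative in [1]. The longitudinal radius measures the freeze-out time [15], and for ultrarelativistic flow this time equals the freeze-out radius. With $N=dN/dY\,d^2K_\perp$ and $m_\perp^2=m^2+K_\perp^2$, define at $Y=0$

$$\varepsilon_L=-\frac{\int d^2K_\perp\,N\,m_\perp^2R_l^2\cos2\Phi}{\int d^2K_\perp\,N\,m_\perp^2R_l^2}.\tag{26}$$

The following bound assumes neither Gubser flow nor a small deformation. Take any boost-invariant Cooper-Frye source at uniform $T_{\rm f}$ with finite $\langle\tau^2\rangle$. Suppose that the spatial part $d\boldsymbol\sigma_*$ of the surface element in the fluid rest frame obeys $|d\boldsymbol\sigma_*|\le\kappa\,u\cdot d\sigma$ for some constant $\kappa$. Let $\psi$ be the azimuth of the flow. Then

$$\left|\varepsilon_L+\frac{\langle\tau^2\cos2\psi\rangle}{\langle\tau^2\rangle}\right|\le(1+\kappa)\,\frac{\langle\tau^2\zeta(\gamma)\rangle}{\langle\tau^2\rangle}.\tag{27}$$

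Here $\zeta(\gamma)$ is the average of $2|\sin(\Phi-\psi)|$ over rest-frame momenta $\mathbf p$, with weight $p_z^2/(e^{E_*/T_{\rm f}}-1)$ and $E_*^2=m^2+\mathbf p^2$.

To prove (27), note that at $Y=0$ one has $R_l^2=\langle z^2\rangle_K$ and $m_\perp^2z^2=\tau^2p_z^2$. Boost invariance converts the integral over space-time rapidity into one over $Y$. Each surface element then contributes

$$\tau^2\int\frac{d^3p\;p_z^2}{e^{E_*/T_{\rm f}}-1}\left(u\cdot d\sigma+\frac{\mathbf p\cdot d\boldsymbol\sigma_*}{E_*}\right)\tag{28}$$

to the denominator of (26), up to a constant. It contributes the same integral with a factor $\cos2\Phi$ to the numerator. In the denominator the term odd in $\mathbf p$ vanishes, leaving a fixed multiple of $\tau^2u\cdot d\sigma$. In the numerator the parenthesis is at most $(1+\kappa)\,u\cdot d\sigma$ in magnitude, and $|\cos2\Phi-\cos2\psi|\le2|\sin(\Phi-\psi)|$. Summing over the surface gives (27).

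As $\gamma\to\infty$, every $\mathbf p$ is boosted into the flow direction, so $\zeta\to0$ by dominated convergence. Since $\varepsilon_{\rm tot}=-\langle r^2\cos2\phi\rangle/\langle r^2\rangle$, we conclude that

$$\varepsilon_L-\varepsilon_{\rm tot}\to0\tag{29}$$

whenever $\kappa$ stays bounded and the $\tau^2$-weighted averages of $\zeta(\gamma)$, $|1-r^2/\tau^2|$ and $|\sin(\psi-\phi)|$ tend to zero.

The flows studied above meet these conditions as $\lambda\to0$. Equation (4) gives $|d\boldsymbol\sigma_*|/u\cdot d\sigma=u^r/(\gamma+\frac23\xi)\le3$. The averages are dominated by fixed $\xi$, where $\gamma\simeq h^5/\lambda\to\infty$ and $r/\tau\to1$. The deformation changes $\gamma$ by a relative amount $O(\epsilon)$ and turns the flow by an angle $O(\epsilon/\gamma)$, which does not affect these limits. Thus $\varepsilon_L$ has the correct sign and size in the two cases of Table I where $R_s$ fails.

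*Summary.* We have obtained the freeze-out deformation and the HBT oscillation at $K_\perp=0$ for elliptically deformed Gubser flow at all multiplicities, Eqs. (13)–(15). They prove the inversion of the source, and Eq. (20) gives its limiting size. They also show that the sideward oscillation is not an unambiguous signature of inversion. It measures geometry at low multiplicity but the central shear of the flow at high multiplicity, where it can have the wrong sign in either direction. In that regime the moment (26) of the longitudinal radius gives the eccentricity.

Apart from the bound (27) and its consequence (29), these results are of first order in the deformation and are specific to a conformal ideal fluid with the Gubser profile. We have not located the zeros of $\mathcal G$ and $\mathcal H$ or shown them to be unique. The corrections to (23) fall only like $\lambda^{2/5}$, so the asymptotic laws are not quantitative at present collider energies and do not overturn the interpretation of existing data [3,4]. They do show that the accuracy of Eq. (1) found for blast-wave sources is not a general property of hydrodynamics.

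---

[1] U. Heinz and P. F. Kolb, Phys. Lett. B **542**, 216 (2002), hep-ph/0206278.

[2] F. Retière and M. A. Lisa, Phys. Rev. C **70**, 044907 (2004).

[3] J. Adams *et al.* (STAR), Phys. Rev. Lett. **93**, 012301 (2004); L. Adamczyk *et al.* (STAR), Phys. Rev. C **92**, 014904 (2015).

[4] D. Adamová *et al.* (ALICE), arXiv:1702.01612.

[5] E. Frodermann, R. Chatterjee, and U. Heinz, arXiv:0707.1898.

[6] A. Kisiel, W. Broniowski, M. Chojnacki, and W. Florkowski, arXiv:0808.3363; P. Bożek, Phys. Rev. C **89**, 044904 (2014).

[7] U. A. Wiedemann, nucl-th/9707046; B. Tomášik, nucl-th/0409074.

[8] C. J. Plumberg, C. Shen, and U. Heinz, Phys. Rev. C **88**, 044914 (2013).

[9] S. S. Gubser, Phys. Rev. D **82**, 085027 (2010).

[10] S. S. Gubser and A. Yarom, Nucl. Phys. B **846**, 469 (2011); P. Staig and E. Shuryak, Phys. Rev. C **84**, 044912 (2011).

[11] Y. Hatta, J. Noronha, G. Torrieri, and B.-W. Xiao, arXiv:1407.5952.

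[12] M. Csanád, M. Nagy, B. Szentkuti, and Á. Benyó, arXiv:2611.15727.

[13] F. Cooper and G. Frye, Phys. Rev. D **10**, 186 (1974).

[14] NIST Digital Library of Mathematical Functions, Sec. 15.4.

[15] A. N. Makhlin and Yu. M. Sinyukov, Z. Phys. C **39**, 69 (1988).
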